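\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\BeSE}{B$\epsilon$SE}

\title{Sharp Measurement Bounds for\\ Binary Stable Embeddings of Sparse Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary $\epsilon$-stable embedding (\BeSE) encodes sparse unit vectors by the signs of $M$ linear measurements, so that Hamming distances reproduce angles to within $\epsilon$. Jacques, Laska, Boufounos and Baraniuk obtained such embeddings from Gaussian matrices and asked whether their slow error decay is unavoidable. For sparsity $K$ in dimension $N$, the Gaussian bound now stands at $M=O(\epsilon^{-2}K\log(eN/K))$. We study the best possible matrix. First, we prove a lower bound for every matrix that matches this order up to a constant when $K\ge N^\alpha$ and $\epsilon\ge (K/N)^{1/2-\alpha}$, for any fixed $\alpha>0$. At the cost of a factor $\log^3(1/\epsilon)$, the bound extends to arbitrary binary encodings, all $K\ge4$, and exponentially small $\epsilon$. Second, we construct matrices that beat the Gaussian order in two other regimes. For fixed $K$ and $\epsilon=N^{-\alpha}$ we save a power of $\log N$. For every $K$ we save an unbounded factor once $\epsilon$ is superpolynomially small in $N$.
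\end{abstract}

\section{Introduction}

Compressive sensing acquires a sparse signal $x\in\R^N$ through a small number of linear measurements $\Phi x$, where $\Phi\in\R^{M\times N}$. Its $1$-bit version \cite{BB} records only
\begin{equation}\label{eq:A}
A(x)=\sign(\Phi x)\in\{-1,1\}^M,
\end{equation}
with the convention $\sign 0=-1$. Signals are then compared by the normalized angle $d_S(x,s)=\frac1\pi\arccos\scp xs$ on the unit sphere $S^{N-1}$, and measurements by the fraction $d_H$ of differing bits. Jacques, Laska, Boufounos and Baraniuk \cite{JLBB} introduced the following counterpart of the restricted isometry property.

\begin{definition}
A mapping $A:S^{N-1}\to\{-1,1\}^M$ is a \BeSE\ of order $K$ if
\[
|d_H(A(x),A(s))-d_S(x,s)|\le\epsilon
\]
for all $x,s\in S^{N-1}$ with $|\supp x\cup\supp s|\le K$.
\end{definition}

Their main theorem \cite[Theorem 3]{JLBB} says that a Gaussian matrix with $O(\epsilon^{-2}K\log(N/\epsilon))$ rows gives a \BeSE\ with high probability. Bilyk and Lacey \cite{BL1} and Oymak and Recht \cite{OR} removed the logarithm of $1/\epsilon$. Let $M^*=M^*(N,K,\epsilon)$ be the least number of rows of a matrix for which \eqref{eq:A} is a \BeSE\ of order $K$. Their results give
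\begin{equation}\label{eq:gauss}
M^*\le C\epsilon^{-2}V,\qquad V:=K\log(eN/K).
\end{equation}

The error in \eqref{eq:gauss} decays like $M^{-1/2}$, whereas the error of noiseless consistent reconstruction decays almost like $M^{-1}$. It was asked in \cite[Sections 3.2 and 6]{JLBB} whether stability really requires the slower rate. For independent Gaussian rows, the central limit theorem shows that it does. That argument says nothing about a designed matrix, and in fixed dimension designed matrices are indeed better \cite{BL2}. To our knowledge, the order of $M^*$ in high dimension was not known, even up to logarithms.

This paper answers the question and improves \eqref{eq:gauss} in two regimes. The results are summarized below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Range & Bound on $M^*$ & \\ \hline
$K\ge N^\alpha$, $(K/N)^{1/2-\alpha}\le\epsilon\le c_\alpha$ & $\Theta_\alpha(\epsilon^{-2}V)$ & Corollary \ref{cor}\\
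$K\ge4$, $e^{-cV}\le\epsilon\le c$ & $\Omega(\epsilon^{-2}V/\log^3(1/\epsilon))$ & Theorem \ref{thm:general}\\
$K$ fixed, $\epsilon=N^{-\alpha}$ & $O_{K,\alpha}(\epsilon^{-2}V/(\log N)^{1/(K+1)})$ & Theorem \ref{thm:weil}\\
any $K$, $\epsilon\le N^{-Ct}$ & $O(\epsilon^{-2}V\log(et)/\sqrt t)$ & Theorem \ref{thm:thin}\\ \hline
\end{tabular}
\end{center}
The first line is the principal result. Its proof extracts a linear null space property from any \BeSE\ and then finds the best constant that such a property can have.

Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:upper} gives the constructions and reviews related work, and Section \ref{sec:disc} describes what remains open. The longer proofs are in the appendices. Throughout, $2\le K\le N$. The letters $c,C$ denote positive constants that depend only on their subscripts and may change from line to line.

\section{Embedding Performance Lower Bounds}\label{sec:lower}

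\subsection{Lower bounds for arbitrary mappings}

We begin with a bound that does not assume the form \eqref{eq:A}. The Gram matrix of any family of codewords has rank at most $M$, and for a \BeSE\ it approximates the kernel $\frac2\pi\arcsin\scp xs$. Filtering out the low frequencies of this kernel leaves a matrix of size $e^{cV}$ that is close to a multiple of the identity. Appendix \ref{app:general} derives the following consequence.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that, if $K\ge4$ and $e^{-cV}\le\epsilon\le c$, then every \BeSE\ $A:S^{N-1}\to\{-1,1\}^M$ of order $K$ has
\[
M\ \ge\ c\,\frac{K\log(eN/K)}{\epsilon^2\log^3(1/\epsilon)}.
\]
\end{theorem}

In this range, therefore, no encoding has an embedding error close to the rate $K/M$ of noiseless reconstruction.

\subsection{Tight lower bounds via null vectors}

For mappings of the form \eqref{eq:A}, a different argument loses only a constant. It has two ingredients. The first says that a subspace of small codimension contains a vector with a few unusually large entries. We write $h_T$ for the restriction of $h$ to the coordinates in $T$.

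\begin{lemma}\label{lem:null}
Let $p\ge2$, $n\ge4^p$, $m\ge np$ and $N\ge1000^pm$ be integers. Every subspace $E\subset\R^N$ of codimension at most $m$ contains a vector $h\ne0$ such that, for some $T$ with $|T|\le n$,
\[
\|h_T\|_2\ \ge\ \frac1{1600}\sqrt{\frac pm}\,\|h\|_1 .
\]
\end{lemma}

The second says that a \BeSE\ determines a subspace in which such vectors are limited by $\epsilon$. Nothing is assumed about the size or distribution of the entries of $\Phi$.

\begin{lemma}\label{lem:nsp}
Let $r\ge2$ be an integer and suppose that $n:=\lfloor K/2^{r+4}\rfloor\ge2$. If \eqref{eq:A} is a \BeSE\ of order $K$, there is a subspace $E\subset\R^{N-1}$ of codimension at most $rM$ such that
\[
\min\Big\{1,\ \frac{\sqrt n\,\|h_T\|_2}{\|h\|_1}\Big\}\ \le\ C_r(\epsilon+n^{1-r})
\]
for all $h\in E\setminus\{0\}$ and all $|T|\le n$.
\end{lemma}

The lemmas are proved in Appendices \ref{app:null} and \ref{app:nsp}. Together they give our main lower bound.

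\begin{theorem}\label{thm:sharp}
For every integer $r\ge2$ there is $c_r>0$ with the following property. If $K^{1-r}\le\epsilon\le c_r$, $M\le c_rN$, and \eqref{eq:A} is a \BeSE\ of order $K$, then
\[
M\ \ge\ c_r\,\epsilon^{-2}K\log\min\{K,N/M\}.
\]
\end{theorem}

\begin{proof}
For small $c_r$, the hypotheses force $K$ and $N/M$ to be large. Take $n$ and $E$ from Lemma \ref{lem:nsp} and put $m=rM$. The right side of that lemma is at most $C_r\epsilon$.

The space $E$ contains a nonzero vector with at most $m+1$ nonzero entries. If $m<2n$, its $n$ largest entries satisfy $\sqrt n\|h_T\|_2\ge\|h_T\|_1\ge\|h\|_1/2$, which is impossible for small $c_r$. Hence $m\ge2n$, and
\[
p:=\big\lfloor\min\{m/n,\ \log_4n,\ \log_{1000}((N-1)/m)\}\big\rfloor\ \ge\ 2.
\]
The two lemmas give $\sqrt{np/m}\le C_r\epsilon$. In particular $np/m<1/2$, so the minimum is not attained by $m/n$. Thus $p$ is comparable to $\log\min\{K,N/M\}$, and the claim follows.
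\end{proof}

\begin{cor}\label{cor}
For every $\alpha\in(0,1/2)$ there is $c_\alpha>0$ such that, if $K\ge N^\alpha$ and $(K/N)^{1/2-\alpha}\le\epsilon\le c_\alpha$, then
\[
c_\alpha\,\frac{K\log(eN/K)}{\epsilon^2}\ \le\ M^*(N,K,\epsilon)\ \le\ C\,\frac{K\log(eN/K)}{\epsilon^2}.
\]
\end{cor}

\begin{proof}
The upper bound is \eqref{eq:gauss}. For small $c_\alpha$ the ratio $R=N/K$ is large, so that bound gives $M^*\le CNR^{-2\alpha}\log(eR)\le NR^{-\alpha}$. Hence $\min\{K,N/M^*\}\ge R^\alpha$. Since $\epsilon\ge N^{-1/2}\ge K^{-1/(2\alpha)}$, Theorem \ref{thm:sharp} applies with $r=1+\lceil1/(2\alpha)\rceil$.
\end{proof}

Apart from the margin $\alpha$, the condition $\epsilon\ge(K/N)^{1/2-\alpha}$ describes the compressive regime, in which \eqref{eq:gauss} uses fewer than $N$ measurements.

\section{Embedding Performance Beyond Gaussian Matrices}\label{sec:upper}

\subsection{Achievable performance via algebraic stratification}

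Corollary \ref{cor} needs some hypothesis on $K$. To see this, divide the real line into intervals of equal Gaussian measure. Assign an interval to each entry of $\Phi$ by evaluating a polynomial over a finite field, and draw the entry at random inside that interval. The assignment is balanced on all supports at once, so only the randomness within the intervals is subject to a union bound. The analysis is in Appendix \ref{app:weil}.

\begin{theorem}\label{thm:weil}
For every $\alpha>0$ there is $C_\alpha$ such that, for $0<\epsilon\le N^{-\alpha}$,
\[
M^*(N,K,\epsilon)\ \le\ C_\alpha K^2\epsilon^{-2}\big(\log(eN/\epsilon)\big)^{1-\frac1{K+1}}.
\]
\end{theorem}

For fixed $K$ and $\epsilon=N^{-\alpha}$, this improves \eqref{eq:gauss} by a factor of order $(\log N)^{1/(K+1)}$. When $\alpha<1/2$, the improvement occurs with $M=o(N)$.

\subsection{Achievable performance via thinning}

Corollary \ref{cor} also needs some lower bound on $\epsilon$. Start from independent random rows and delete a vanishing fraction of them, with probabilities chosen to correct the empirical moments up to degree $t$. To leading order, only the higher-degree part of the sign function then contributes to the error. Appendix \ref{app:thin} proves the following.

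\begin{theorem}\label{thm:thin}
There is an absolute constant $C$ such that, for every integer $t\ge1$ and $0<\epsilon\le N^{-Ct}$,
\[
M^*(N,K,\epsilon)\ \le\ C\,\frac{K\log(etN/K)}{\epsilon^2\sqrt t}.
\]
\end{theorem}

In particular, $M^*=o(\epsilon^{-2}V)$ uniformly in $K$ whenever $\log(1/\epsilon)/\log N\to\infty$.

\subsection{Related Work}

The closest earlier study of optimal matrices is by Bilyk and Lacey \cite{BL2}. For $K=N$ they show that $M^*$ is $\epsilon^{-2+2/N}$, up to a logarithm and constants depending on $N$. Their upper bound has a constant of order $N^{5/2}$ and overtakes \eqref{eq:gauss} when $\log(1/\epsilon)$ reaches the order $N\log N$. It is stronger than our constructions for fixed $N$ and $\epsilon\to0$. Our constructions take effect much earlier, at the scale $\log(1/\epsilon)\approx\log N$.

Acharya, Bhattacharyya and Kamath \cite{ABK} prove a lower bound of order $K\log(N/K)+K/\epsilon$ for reconstruction, a weaker requirement than embedding. Yi, Caramanis and Price \cite{YCP} prove that embedding $n$ points can require $\Omega(\epsilon^{-2}\log n)$ bits for oblivious methods, and $\Omega(\epsilon^{-2}\log n/\log(1/\epsilon))$ bits in general. Those bounds concern worst-case point sets. The second is an analogue of the rank bound of Alon \cite{Alon}, on which Theorem \ref{thm:general} relies. Applied directly to the coordinate vectors, Alon's bound gives no factor $K$. The use of high frequencies of a non-polynomial kernel appears in the lower bounds for $\ell_p$ subspace sketches in \cite{LWW}. Li \cite{Li} recently proved the bound $d/(\epsilon^2\operatorname{polylog}(d/\epsilon))$ for $\ell_p$ subspace embeddings.

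With $\|h\|_2$ in place of $\|h_T\|_2$, Lemma \ref{lem:null} is the width bound of Garnaev and Gluskin \cite{GG}; see \cite{Vas} for related widths of intersections of balls. The additional content here is that the Euclidean mass can be placed on far fewer than $m/p$ coordinates. The sparsification in Lemma \ref{lem:nsp} is a Poisson form of Maurey's empirical method \cite{Pis}. Theorem \ref{thm:weil} combines jittered sampling \cite{Beck,BL2} with small-bias spaces built from character sums, as in \cite{AGHP}. Theorem \ref{thm:thin} combines control variates (see \cite{PS}) with the noise-sensitivity method of polynomial approximation \cite{KOS}.

\section{Discussion}\label{sec:disc}

In high dimension, the rate $M^{-1/2}$ found in \cite{JLBB} is a cost of the \BeSE\ property itself. In the range of Corollary \ref{cor}, Gaussian matrices are optimal among all matrices up to a constant. Theorems \ref{thm:weil} and \ref{thm:thin} show that this conclusion fails if the lower restriction on either $K$ or $\epsilon$ is dropped.

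We have not determined the exact order of $M^*$ everywhere. In the rest of the range of Theorem \ref{thm:general}, a gap of at most $\log^3(1/\epsilon)$ remains. Two natural cases are $K$ polylogarithmic in $N$, and $K\ge N^\alpha$ with $N\le M\le N^{O(1)}$. Our results also leave open the separate question in \cite{JLBB} about the logarithmic gap for noiseless reconstruction.

\appendix

\section{Theorem \ref{thm:general}: Filtering the Angular Kernel}\label{app:general}

We use the following result \cite[Theorem 1.1]{Alon}. Suppose a real $n\times n$ matrix has diagonal entries of magnitude at least $1/2$ and off-diagonal entries of magnitude at most $\delta$, where $1/(2\sqrt n)\le\delta<1/4$. Then its rank is at least $c\log n/(\delta^2\log(1/\delta))$.

\paragraph{A packing.}
Let $k=\lfloor K/4\rfloor$ and $R=\lfloor N/(2k)\rfloor\ge\max\{2,N/K\}$. Split the coordinates of $\R^{kR}$ into $k$ blocks of size $R$. Consider the unit vectors having exactly one nonzero entry, equal to $\pm k^{-1/2}$, in each block. For a fixed such $y$ and a uniformly random such $x$, Chernoff's bound with parameter $\log R$ gives
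\[
\Prob\big(|\scp xy|>\tfrac12\big)\le2\Big[R^{-1/2}\big(1+\tfrac12(1-1/R)^2\big)\Big]^k\le2R^{-k/4}.
\]
Greedy selection gives a set $\mathcal X$ of at least $R^{k/4}/2$ such vectors with $|\scp xy|\le1/2$ for $x\neq y$. The hypothesis of the theorem forces $V$ to be large, so $\log|\mathcal X|\ge c_1V$ for an absolute $c_1>0$.

For $x\in\mathcal X$ let $x_\theta=(x\cos\theta,x\sin\theta)$, padded with zeros to length $N$. Then $x_\theta$ and $y_0$ have joint support of size at most $K$, and $\scp{x_\theta}{y_0}=\scp xy\cos\theta$.

\paragraph{A filter.}
Let $t=\lceil\log_2(1/\epsilon)\rceil$. Let $F_t\ge0$ be the Fej\'er kernel with Fourier coefficients $(1-|j|/t)_+$, and put $W=2F_{2t}-F_t$. The coefficients of $W$ lie in $[0,1]$, equal $1$ for $|j|\le t$, and vanish for $|j|\ge2t$. For $L\ge3t$ and $\theta_i=2\pi i/L$, define
\[
\mu(f)=f(0)-\frac1L\sum_{i=1}^LW(\theta_i)f(\theta_i).
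\]
Then $|\mu(f)|\le4\|f\|_\infty$, and $\mu$ annihilates trigonometric polynomials of degree at most $t$. For
\[
f(\theta)=\frac2\pi\arcsin(\cos\theta)=\frac8{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos j\theta}{j^2},
\]
the limit of $\mu(f)$ as $L\to\infty$ is at least $\frac8{\pi^2}\sum_{j>2t\text{ odd}}j^{-2}\ge\frac4{\pi^2(2t+1)}>\frac1{8t}$. Fix $L$ so that $\mu(f)\ge1/(8t)$.

\paragraph{The rank.}
The matrix $B_{xy}=\mu\big(\theta\mapsto\frac1M\scp{A(x_\theta)}{A(y_0)}\big)$, indexed by $\mathcal X$, has rank at most $M$. Since $\frac1M\scp{A(u)}{A(v)}=1-2d_H(A(u),A(v))$, the \BeSE\ property gives
\[
\big|B_{xy}-\mu\big(\tfrac2\pi\arcsin(\scp xy\cos\theta)\big)\big|\le8\epsilon .
\]
Thus $B_{xx}\ge1/(16t)$ for small $\epsilon$. The Taylor coefficients of $\frac2\pi\arcsin$ are nonnegative and sum to $1$, and $\mu$ removes the terms of degree at most $t$. So for $x\ne y$ we have $|B_{xy}|\le4\cdot2^{-t}+8\epsilon\le12\epsilon$.

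Apply the rank bound to $8tB$ with $\delta=96t\epsilon$. Its conditions on $\delta$ follow from $e^{-cV}\le\epsilon\le c$ for small $c$, and it gives the theorem. \qed

\section{Lemma \ref{lem:null}: Null Vectors with Large Entries}\label{app:null}

We start from a flat vector in $E$ and enlarge one coordinate at a time. The remaining coordinates are controlled in $\ell_q$, where $q=1+1/p\le3/2$.

\paragraph{Choosing among $p$ step sizes.}
Let $\Theta(u)=\frac12(|1+u|^q+|1-u|^q)-1$. The coefficients $\binom q{2k}$ are nonnegative, so for $|u|\le1$,
\[
\Theta(u)\le\Theta(1)u^2=(2^{1/p}-1)u^2\le u^2/p.
\]
For $|u|>1$ we have $\Theta(u)\le3|u|^{3/2}$. Put
\[
\Lambda=\frac N{100}\sqrt{p/m},\qquad\mathcal T=\{2^{-k}\Lambda:1\le k\le p\}.
\]
For every real $u$,
\begin{equation}\label{eq:scales}
\sum_{t\in\mathcal T}\frac{\Theta(tu)}{t^2}\le u^2\Big(1+3\sum_{t\in\mathcal T,\ |tu|>1}|tu|^{-1/2}\Big)\le12u^2 .
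\end{equation}
The hypotheses imply that each $t\in\mathcal T$ satisfies $t^2\ge\Lambda^2/n$ and $t\ge500^p/100\ge4\cdot16^p$.

\paragraph{The invariant.}
We maintain $h\in E$, a set $T$, and numbers $t_i\in\mathcal T$ for $i\in T$. With $\tau=\sum_{i\in T}t_i^2$, they satisfy
\begin{equation}\label{eq:inv}
\|h\|_1\ge\frac N2,\qquad
\sum_{j\notin T}|h_j|^q\le N+\frac{1536\,m}{pN}\,\tau,\qquad
\frac{t_i}4\le|h_i|\le2t_i\quad(i\in T).
\end{equation}
Initially $T=\emptyset$ and $h$ is a vertex of $E\cap[-1,1]^N$. At least $N-m$ of its coordinates equal $\pm1$, so \eqref{eq:inv} holds.

We add one element to $T$ at each step and stop as soon as $\tau\ge\Lambda^2$. At all times, therefore, $|T|\le n$ and $\tau\le2\Lambda^2$. Using $np\le m$, we obtain from \eqref{eq:inv}
\begin{equation}\label{eq:mass}
\sum_{j\notin T}|h_j|^q\le2N,\qquad\|h_T\|_1\le2\sqrt{n\tau}\le N/8 .
\end{equation}

\paragraph{One step.}
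Let $J=\{j\notin T:0<|h_j|\le16^p\}$. By \eqref{eq:mass}, the entries outside $T$ that exceed $16^p$ in magnitude have $\ell_1$ norm at most $2N/16$. Hence $\|h_J\|_1\ge N/4$.

Give $\R^J$ the inner product $\sum_ju_jv_j/|h_j|$. The subspace
\[
E'=\Big\{\delta\in E:\ \supp\delta\subset J,\ \ \sum_{j\in J}\sign(h_j)\delta_j=0\Big\}
\]
has codimension at most $m+1\le2m$ in $\R^J$. Let $P$ be the orthogonal projection onto its orthogonal complement. The squared norm of $Pe_i$ is $P_{ii}/|h_i|$, and $\sum_iP_{ii}\le2m$. So some $i\in J$ has
\[
0\le P_{ii}\le8m|h_i|/N\le1/2 .
\]
Set $\delta=e_i-Pe_i\in E'$ and $J'=J\setminus\{i\}$. Then $\frac12\le\delta_i\le1$ and $\sum_{j\in J'}\delta_j^2/|h_j|\le8m/N$. Since $|h_j|^{1/p}\le16$ on $J$,
\[
\sum_{j\in J'}|h_j|^q(\delta_j/h_j)^2\le128\,m/N .
\]
By \eqref{eq:scales}, one of the $p$ values $t\in\mathcal T$ satisfies
\[
\sum_{j\in J'}|h_j|^q\,\Theta(t\delta_j/h_j)\le\frac{1536\,m}{pN}\,t^2 .
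\]
The left side is the average, over the two signs, of $\sum_{j\in J'}(|h_j\pm t\delta_j|^q-|h_j|^q)$. Choose the sign giving the smaller value, replace $h$ by $h\pm t\delta$, add $i$ to $T$, and set $t_i=t$.

This preserves the middle inequality in \eqref{eq:inv}. The linear constraint defining $E'$ ensures that $\|h\|_1$ does not decrease. The old coordinates in $T$ do not change. The new one has magnitude between $t/2-16^p$ and $t+16^p$, hence between $t/4$ and $2t$. So \eqref{eq:inv} is maintained.

\paragraph{Conclusion.}
When the process stops, $\|h_T\|_2\ge\sqrt\tau/4\ge\Lambda/4$. By \eqref{eq:mass} and $|u|\le1+|u|^q$, we also have $\|h\|_1\le4N$. The ratio is at least $\sqrt{p/m}/1600$. \qed

\section{Lemma \ref{lem:nsp}: Embeddings Yield a Null Space Property}\label{app:nsp}

From $h\in E$ we build two random sparse vectors whose projections on the rows of $\Phi$ have almost the same law. If $h_T$ is large, their norms have different laws, and a \BeSE\ must detect this.

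\paragraph{Normalizing the rows.}
The \BeSE\ property for $e_N$ and $-e_N$ shows that $\Phi_{lN}=0$ for at most $\epsilon M$ rows $l$. Put $b_l=0$ for these rows, and $b_l=(\Phi_{lj}/\Phi_{lN})_{j<N}$ for the others.

Let $u\in\R^{N-1}\setminus\{0\}$ have at most $K-1$ nonzero entries, and let $\lambda$ differ from all $\scp{b_l}u$. A row with $\Phi_{lN}\neq0$ separates $e_N$ from $(-u,\lambda)$ exactly when $\scp{b_l}u>\lambda$. Therefore
\begin{equation}\label{eq:cauchy}
\Big|\frac1M\#\{l:\scp{b_l}u>\lambda\}-\Big(\frac12-\frac1\pi\arctan\frac\lambda{\|u\|_2}\Big)\Big|\le2\epsilon .
\end{equation}
The term in parentheses is $\Prob(\scp gu/g_0>\lambda)$, for independent standard Gaussians $g\in\R^{N-1}$ and $g_0\in\R$.

Let $\omega$ have a fixed smooth density supported in $[1,2]$, and let $l$ be a uniformly random row, all variables being independent. Define
\[
\xi=\frac{\omega b_l}{\sqrt n},\qquad\rho=\frac\omega{g_0},\qquad\xi^0=\frac{\rho g}{\sqrt n},
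\]
and
\[
F(u)=\E e^{i\scp\xi u},\qquad F_0(u)=\E e^{i\scp{\xi^0}u}=\E e^{-\rho^2\|u\|_2^2/(2n)} .
\]
The function $v\mapsto\E e^{i\omega v/\sqrt n}$ has finite total variation, independent of $n$. Integrating by parts and using \eqref{eq:cauchy} gives
\begin{equation}\label{eq:FF}
|F(u)-F_0(u)|\le C\epsilon\qquad\text{whenever }|\supp u|\le K-1 .
\end{equation}

\paragraph{The subspace and the test vectors.}
Define
\[
E=\Big\{h:\ \sum_jh_j\,b_{lj}^k\,\mathbf 1_{\{|b_{lj}|\le\sqrt n\}}=0\ \text{ for all }l\text{ and all }k=1,3,\dots,2r-1\Big\}.
\]
Its codimension is at most $rM$. Fix $h\in E\setminus\{0\}$. We may take $T$ to index $n$ largest entries of $h$ in magnitude. Let $\beta$ be the minimum in the lemma, and rescale $h$ so that
\[
\|h_T\|_2=\beta\sqrt n,\qquad\|h\|_1\le n .
\]
Then $|h_j|\le1$ outside $T$, so $\|h\|_2^2\le2n$. Put
\[
x=h_T/\beta,\qquad w_j=|h_j|+\mathbf 1_{\{j\in T\}},\qquad\eta=\epsilon+n^{1-r}.
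\]
Thus $\|x\|_2=\sqrt n$ and $\sum_jw_j\le2n$.

Take independent Poisson variables $Z_j$ of mean $|h_j|$ and $Z_{jk}$ of mean $\binom rkw_j$, for $1\le k\le r$. Set $z_j=\sign(h_j)Z_j$. Given these variables, let $d$ have independent centered Gaussian coordinates with variances
\[
\sigma_j^2=2\sum_{k\text{ even}}kZ_{jk}.
\]
Define $d'$ in the same way using odd $k$.

The sum of all the Poisson variables has mean at most $2^{r+1}n$. By Chernoff's bound, it is at least $K-n$ with probability at most $\exp((e-1)2^{r+1}n+n-K)\le e^{-n}$. Outside this event, each of $d$, $d'$ and $x+d\pm z$ has at most $K-1$ nonzero entries. Hence \eqref{eq:FF} yields
\begin{equation}\label{eq:transfer}
|\E F(u)-\E F_0(u)|\le C_r\eta\qquad\text{for }u\in\{d,\ d',\ x+d+z,\ x+d-z\}.
\end{equation}

\paragraph{Large row entries have little effect.}
The characteristic function of $d$ is
\[
D(\xi)=\exp\Big(-\sum_jw_j\sum_{k\text{ even}}\binom rk(1-e^{-k\xi_j^2})\Big).
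\]
Since $\sum_{k=1}^r(-1)^{k+1}\binom rk(1-v^k)=(1-v)^r$, that of $d'$ is $D(\xi)e^{-R(\xi)}$, where
\[
R(\xi)=\sum_jw_j(1-e^{-\xi_j^2})^r .
\]
Applying \eqref{eq:transfer} to $d$ and $d'$ gives
\[
\E\big[D(\xi)(1-e^{-R(\xi)})\big]\le C_r\eta+\E\big[D(\xi^0)R(\xi^0)\big].
\]
To bound the last term, condition on $\rho$ and put $v=\min\{1,\rho^2/n\}$. The variables $Y_j=1-\exp(-(\xi_j^0)^2)$ are then independent, with $\E Y_j^r\le C_rv^r$ and $\E e^{-Y_j}\le e^{-cv}$. Keeping only $k=2$ shows that $D(\xi^0)\le\exp(-\sum_{j\in T}Y_j)$. So the conditional expectation is at most $C_r\,nv^re^{-c(n-1)v}\le C_rn^{1-r}$. We conclude that
\begin{equation}\label{eq:flat}
\E\big[D(\xi)\min\{1,R(\xi)\}\big]\le C_r\eta .
\end{equation}

\paragraph{The rows barely distinguish $z$ from $-z$.}
The characteristic function of $z$ is $e^{-\psi(\xi)+i\theta(\xi)}$, where
\[
\psi(\xi)=\sum_j|h_j|(1-\cos\xi_j)\ge0,\qquad\theta(\xi)=\sum_jh_j\sin\xi_j .
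\]
Let $S_r$ be the Taylor polynomial of the sine of degree $2r-1$. For $\xi=\omega b_l/\sqrt n$, membership of $h$ in $E$ gives
\[
\theta(\xi)=\sum_jh_j\big(\sin\xi_j-S_r(\xi_j)\mathbf 1_{\{|b_{lj}|\le\sqrt n\}}\big).
\]
If $|b_{lj}|\le\sqrt n$, then $|\xi_j|\le2$ and the bracket has magnitude at most $|\xi_j|^{2r}$. Otherwise $|\xi_j|>1$ and its magnitude is at most $1$. In both cases it is at most $C_r(1-e^{-\xi_j^2})^r$, so $|\theta(\xi)|\le C_rR(\xi)$. By \eqref{eq:flat},
\begin{equation}\label{eq:close}
|\E F(x+d-z)-\E F(x+d+z)|\le2\,\E\big[D(\xi)\,|\sin\theta(\xi)|\big]\le C_r\eta .
\end{equation}

\paragraph{The function $F_0$ does distinguish them.}
Condition on $\rho$ and $(\sigma_j)$, and put $a=\rho^2/n$. Gaussian integration gives
\[
G(u):=\E_de^{-a\|u+d\|_2^2/2}=\prod_j(1+a\sigma_j^2)^{-1/2}\,e^{-\lambda_ju_j^2},\qquad\lambda_j=\frac a{2(1+a\sigma_j^2)} .
\]
Every product $x_jz_j$ is nonnegative. Therefore
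\[
G(x-z)-G(x+z)\ \ge\ 4\,G(x+z)\sum_j\lambda_jx_jz_j\ \ge\ 0 .
\]
By Markov's inequality, the event that $1\le|\rho|\le2$ and $\sum_j\sigma_j^2\le C_rn$ has probability at least $c$. It is independent of $z$. On this event $c_r/n\le\lambda_j\le2/n$, and $G(x+z)\ge c_r$ whenever $\|z\|_2\le4\sqrt n$. It follows that
\[
\E F_0(x+d-z)-\E F_0(x+d+z)\ \ge\ \frac{c_r}n\,\E\big[\scp xz\mathbf 1_{\{\|z\|_2\le4\sqrt n\}}\big].
\]
Now $\E\|z\|_2^2=\|h\|_1+\|h\|_2^2\le3n$, so $\|z\|_2\le3\sqrt n$ with probability at least $2/3$. By the Poisson identity $\E[Z_jf(Z_j)]=|h_j|\,\E f(Z_j+1)$, the last expectation is at least $\frac23\scp xh=\frac23\beta n$.

The difference for $F_0$ is thus at least $c_r\beta$. By \eqref{eq:transfer} and \eqref{eq:close} it is at most $C_r\eta$. Hence $\beta\le C_r\eta$. \qed

\section{Theorem \ref{thm:weil}: Stratified Gaussian Matrices}\label{app:weil}

Let $\mathcal F$ be the class of functions
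\[
f_{x,s}(a)=\mathbf 1\{\sign\scp ax\ne\sign\scp as\},\qquad x,s\in S^{N-1},\quad|\supp x\cup\supp s|\le K .
\]
The average of $f_{x,s}$ over the rows of $\Phi$ is $d_H(A(x),A(s))$. Its mean under the Gaussian or the uniform spherical measure is $d_S(x,s)$. Half-spaces through the origin of $\R^K$ have VC dimension $K$. Sauer's lemma and the VC covering bound \cite[Chapter 8]{Ver}, applied to each support, give two facts:
\begin{itemize}
\item[(V1)] On any $m$ points, $\mathcal F$ has at most $N^K(m+1)^{2K}$ distinct restrictions.
\item[(V2)] For any probability measure $\nu$ and $0<u\le1$, $\mathcal F$ has a $u$-net in $L^2(\nu)$ of log-cardinality at most $CK\log(eN/(Ku))$.
\end{itemize}
We also use Weil's bound \cite[Theorem 5.38]{LN}. If $M$ is a power of two and $p\in\mathbb F_M[X]$ has odd degree, then
\[
\Big|\sum_{l\in\mathbb F_M}(-1)^{\operatorname{Tr}p(l)}\Big|\le(\deg p-1)\sqrt M .
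\]

\paragraph{Construction.}
Put $L=\log(eN/\epsilon)$. Choose $Q=2^b$, $b\ge0$, with $Q\le L^{1/(K+1)}<2Q$. Let $M$ be the least power of two that is at least $BK^2\epsilon^{-2}L^{K/(K+1)}$, where $B$ is a large constant depending on $\alpha$. Then $M\ge\max\{Q,N^{2\alpha}\}$ and $\log(NM)\le CL\log B$.

Let $r=K\lceil1+1/(2\alpha)\rceil$. The span of $X,X^3,\dots,X^{2r-1}$ over $\mathbb F_M$ has $M^r>(NM)^{K-1}$ elements. We can therefore choose $p_1,\dots,p_N$ in it greedily so that any $K$ of them are linearly independent.

Fix a surjective $\mathbb F_2$-linear map $\pi:\mathbb F_M\to\mathbb F_2^b$. Split $\R$ into $Q$ intervals of Gaussian measure $1/Q$, labelled by $\mathbb F_2^b$. For $l\in\mathbb F_M$ and $j\le N$, draw $\Phi_{lj}$ independently from the standard Gaussian law conditioned on the interval $\pi(p_j(l))$. Denote the rows by $a_l$.

\paragraph{Bias.}
Fix a support $T$ of size $K$. Row $l$ is assigned the box $\kappa_l=(\pi(p_j(l)))_{j\in T}$ in the group $\Gamma=(\mathbb F_2^b)^T$. A nontrivial character of $\Gamma$, evaluated at $\kappa_l$, has the form $(-1)^{\operatorname{Tr}\sum_jc_jp_j(l)}$ with the $c_j$ not all zero. The polynomial $\sum_jc_jp_j$ is nonzero and has odd degree less than $2r$. By Weil's bound, Cauchy--Schwarz and Parseval, every $\phi:\Gamma\to[0,1]$ satisfies
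\begin{equation}\label{eq:bias}
\Big|\frac1M\sum_l\phi(\kappa_l)-\frac1{|\Gamma|}\sum_{\kappa\in\Gamma}\phi(\kappa)\Big|\le\Delta:=\frac{2rQ^{K/2}}{\sqrt M}\le\frac{C_\alpha\epsilon}{\sqrt B}.
\end{equation}
For $x,s$ supported in $T$, take $\phi$ to be the conditional Gaussian mean of $f_{x,s}$ on each box. This gives $|\E\,d_H(A(x),A(s))-d_S(x,s)|\le\Delta$.

\paragraph{Fluctuation.}
A hyperplane meets the interiors of at most $KQ^{K-1}$ boxes. Indeed, reflect the axes so that its normal is nonnegative, and index the boxes by $\{1,\dots,Q\}^K$ in their natural order. The hyperplane cuts at most one box on each line in direction $(1,\dots,1)$, and there are $Q^K-(Q-1)^K$ such lines.

By \eqref{eq:bias}, for each $f\in\mathcal F$ at most $M(2K/Q+\Delta)$ rows are assigned to open boxes on which $f$ is nonconstant. This number is at most $C_\alpha MK/Q$, because $\epsilon Q\le\epsilon L\le C_\alpha$.

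Let $(a_l')$ be an independent copy of the rows, and let $\varsigma_l$ be independent random signs. Almost surely, each vector $(f(a_l)-f(a_l'))_l$ has squared norm at most $C_\alpha MK/Q$. Symmetrization, (V1) and the maximal inequality for Rademacher sums give
\begin{align*}
\E\sup_{f\in\mathcal F}\Big|\frac1M\sum_l\big(f(a_l)-\E f(a_l)\big)\Big|
&\le\E\sup_{f\in\mathcal F}\Big|\frac1M\sum_l\varsigma_l\big(f(a_l)-f(a_l')\big)\Big|\\
&\le C_\alpha\sqrt{\frac{K^2\log(NM)}{QM}}\ \le\ C_\alpha\,\epsilon\sqrt{\frac{\log B}B}.
\end{align*}
For large $B$, this and $\Delta$ are both at most $\epsilon/2$. Some realization is therefore a \BeSE. \qed

\section{Theorem \ref{thm:thin}: Thinned Random Matrices}\label{app:thin}

Add the constant function $1$ to the class $\mathcal F$ of Appendix \ref{app:weil}. Let $P$ be the uniform measure on $S^{N-1}$, and let $P_n$ be the empirical measure of independent samples $a_1,\dots,a_n$ from $P$. We write $Pf$ for $\int f\,dP$. Assume that $n\ge N^{400t}$ and that $n$ exceeds a large absolute constant. Put
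\[
e_n=t^{-1/4}\sqrt{K\log(etN/K)/n}.
\]
We find a subset of the samples with embedding error at most $Ce_n$. The theorem then follows by taking $n=\lceil B\epsilon^{-2}t^{-1/2}K\log(etN/K)\rceil$ with $B$ a large absolute constant. This $n$ is admissible when $\epsilon\le N^{-201t}$.

Let $h_1=1,h_2,\dots,h_D$ be an orthonormal basis in $L^2(P)$ of the polynomials of degree at most $t$, and let $\Pi$ be the projection onto their span. Rotation invariance gives $\sum_ih_i^2\equiv D$. Each of $D,N,t$ is at most $N^{2t}\le n^{1/200}$.

\paragraph{Polynomial approximation.}
Let $g,g'$ be standard Gaussian vectors with correlation $e^{-1/t}$. Let $f_k$ be the degree-$k$ Hermite component of $f\in\mathcal F$. Then
\[
\sum_{k>t}\|f_k\|^2\le2\sum_k(1-e^{-k/t})\|f_k\|^2=\E(f(g)-f(g'))^2\le\frac2\pi\arccos e^{-1/t}\le\frac C{\sqrt t}.
\]
The function $f$ depends only on the direction of its argument. Averaging $\sum_{k\le t}f_k$ over the Gaussian radius gives a polynomial of degree at most $t$ on the sphere. By Jensen's inequality its error is no larger, so
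\begin{equation}\label{eq:resid}
P(f-\Pi f)^2\le C/\sqrt t .
\end{equation}

\paragraph{The residual process.}
By symmetrization, (V2) and Dudley's entropy integral \cite[Chapter 8]{Ver}, every bounded $\phi$ satisfies $\E\sup_f|(P_n-P)(f\phi)|\le C\|\phi\|_\infty\sqrt{N/n}$. Let $\mathcal E$ be the event
\[
|(P_n-P)(fh_ih_j)|\le n^{-1/3}\qquad\text{for all }f\in\mathcal F\text{ and }i,j\le D .
\]
Markov's inequality gives $\Prob(\mathcal E^c)\le CD^3\sqrt N\,n^{-1/6}\le Cn^{-1/7}$.

Put $\gamma=Dn^{-1/3}\le n^{-0.32}$. On $\mathcal E$, expanding in the basis gives $P_n\phi^2\le(1+\gamma)P\phi^2$ for every polynomial $\phi$ of degree at most $t$. Together with \eqref{eq:resid}, the same expansion gives
\[
P_n(f-\Pi f)^2\le C/\sqrt t+4\gamma\le C/\sqrt t .
\]
On $\mathcal E$, the map $f\mapsto f-\Pi f$ is thus $4$-Lipschitz from $L^2((P+P_n)/2)$ to $L^2(P_n)$. The image of $\mathcal F$ contains $0$ and has radius at most $Ct^{-1/4}$. By (V2) and Dudley's integral, its Rademacher average given the sample is at most $Ce_n$.

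For any sample, this average is at most $C\sqrt{N/n}+\sqrt{D/n}$. The first term bounds the contribution of $f$ by (V2). The second bounds that of $\Pi f$ by Cauchy--Schwarz and $\sum_ih_i^2=D$. So $\mathcal E^c$ contributes at most $Ce_n$ to the expected Rademacher average. By symmetrization and Markov's inequality, we can fix a sample in $\mathcal E$ for which
\begin{equation}\label{eq:process}
\sup_{f\in\mathcal F}|(P_n-P)(f-\Pi f)|\le Ce_n .
\end{equation}

\paragraph{Reweighting.}
Set $w=1-\sum_{i\ge2}(P_nh_i)h_i$. Since $|P_nh_i|\le n^{-1/3}$ for $i\ge2$ and $\sum_i|h_i|\le D$, we have $|w-1|\le\gamma$. Direct expansion gives
\[
P_n(wf)-Pf=(P_n-P)(f-\Pi f)-\sum_{i\ge2}(P_nh_i)\,(P_n-P)(fh_i).
\]
The last sum has magnitude at most $Dn^{-2/3}\le e_n$. By \eqref{eq:process}, $|P_n(wf)-Pf|\le Ce_n$ for all $f\in\mathcal F$.

\paragraph{Thinning.}
Keep each $a_l$ independently with probability $w(a_l)/(1+\gamma)\in[1-2\gamma,1]$, and let $I$ be the set of indices kept. Each selection variable has variance at most $2\gamma$. By Bernstein's inequality and a union bound using (V1), with positive probability
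\[
\sup_{f\in\mathcal F}\Big|\frac{1+\gamma}n\sum_{l\in I}f(a_l)-P_n(wf)\Big|
\le C\Big(\sqrt{\frac{\gamma N\log n}n}+\frac{N\log n}n\Big)\le Ce_n .
\]
Taking $f=1$ shows that $(1+\gamma)|I|/n=1+O(e_n)$. Dividing by this factor gives
\[
\sup_{f\in\mathcal F}\Big|\frac1{|I|}\sum_{l\in I}f(a_l)-Pf\Big|\le Ce_n .
\]
The matrix with rows $(a_l)_{l\in I}$ has at most $n$ rows and the required error. \qed

\end{document}
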